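\documentclass[11pt]{article}
\usepackage{amsmath}
\title{\bf The inclusive jet production off a nucleus with a running coupling:
summation of quark loops for an arbitrary jet mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\bz{\bar z}
\newcommand\bx{\bar x}
\newcommand\cM{{\cal M}}
\newcommand\cD{{\cal D}}
\newcommand\tr{{\rm tr}\,}
\begin{document}

\maketitle

{\bf Abstract}

The inclusive cross-section for a jet with a given transverse momentum and with
an invariant mass below an arbitrary bound $M$, produced off a heavy nucleus, is
calculated to all orders in $\alpha_sN_f$ and in the number of rescatterings.
Neither the bootstrap nor the AGK rules are assumed. At $M\to\infty$ the result
is the bootstrap formula of Braun, and at $M\to0$ the formula conjectured by
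Horowitz and Kovchegov, in each case plus an explicit term belonging to the
triple pomeron vertex. This term does not vanish, so that neither formula is the
complete sum of quark loops. For collinear jets below the saturation momentum it
contains a large logarithm.

\section{Introduction}

The running of the coupling in small-$x$ evolution has been studied in two ways.
Braun \cite{braun1} and Levin \cite{levin} required the bootstrap relation to be
preserved and obtained a BFKL kernel with three coupling constants. Later quark
loops were summed directly in the dipole picture \cite{bal,kw1,gardi}. The linear
equation found in this way is the bootstrap one \cite{kw2}, and the bootstrap
was in turn extended to the Balitsky-Kovchegov equation \cite{braun3}.

Much less is known about inclusive production off a nucleus. With a fixed
coupling the cross-section is $k_T$-factorized \cite{KT}. Kovchegov and Weigert
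showed that with a running coupling one has to specify a bound on the mass of the
produced system, and left the calculation open \cite{kw3}. Horowitz and Kovchegov
summed quark loops for quark-quark scattering with a small bound and conjectured a
factorized formula for the nucleus \cite{HK}, which has since been compared with
data \cite{DGLN}. Braun considered jets of unrestricted mass and obtained a
different formula from the bootstrap and the AGK rules \cite{braun}. More recent
work on the running coupling has dealt mainly with the evolution itself
\cite{KLSZ,ABLS,KLNS}. To our knowledge neither formula has been derived from
the QCD diagrams for a nucleus, and no cross-section is known which connects them.

In this paper we sum all quark loops, including those which cross the nucleus and
those which are cut, for any bound $M$ on the jet mass. The result is given by
Eqs.~(\ref{main}) and (\ref{kernel}). From it we find that both earlier formulas
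are exact for emission from the pomeron and that both are incomplete for emission
from the triple pomeron vertex. We calculate what is missing. For unrestricted
mass it is a correction of relative order $\alpha_s$, which cancels a spurious
nuclear effect of leading power at high transverse momentum. For collinear jets
with a momentum below the saturation scale $Q_s$ it moves the scale of two
couplings from the jet momentum to $Q_s$ in the part of the cross-section coming
from collinear gluons of the projectile.

Our approximation is that of \cite{bal,kw1,HK}. The projectile is dilute, the
scattering is eikonal and corrections of relative order $(\alpha_sN_f)^n$ are
kept. Like \cite{braun} we take $N_c$ large. Passing from $N_f$ to the full
$\beta$-function at the end is the usual prescription \cite{BLM}, and we do not
derive it. Our statements about the earlier formulas concern the $N_f$ terms
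themselves and do not depend on it.

Some ingredients are known. The wave function of the quark pair and its overlap
when only one member of the pair scatters were found in \cite{bal,kw1,kw2}, and
pair production at the lowest order in \cite{BGV}. To sum the interactions in the
final state we use the fact that the problem is a solvable model of the
Friedrichs-Lee type \cite{lee}, together with a contour representation familiar
from $\tau$ decay \cite{LP}.

\section{Gluon dressed by quark loops}

We use light-cone perturbation theory in the gauge $A^+=0$ with massless quarks.
In our approximation the system emitted by the projectile is at any time either
one gluon or one flavour singlet quark-antiquark pair. The two are connected by
the quark-gluon vertex, and an octet pair can also annihilate instantaneously into
another pair. Any other interaction costs a factor $\alpha_s$ without $N_f$.

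Let the quark and antiquark have transverse momenta $k_1,k_2$ and longitudinal
fractions $z$ and $\bz=1-z$, and let $h=\pm1$ label their (opposite) helicities.
We put
\beq
\tau=z\bz,\qquad \kappa=\bz k_1-zk_2,\qquad m^2=\kappa^2/\tau ,
\eeq
so that $m$ is the mass of the pair. For a given total momentum and octet colour
a state is $\chi=(a_i,\psi)$, where $a_i$, $i=1,2$, is the amplitude of the gluon
and $\psi(z,\kappa,h)$ that of the pair. Its norm is
$\|\chi\|^2=|a|^2+\la\psi|\psi\ra$, where
\beq
\la\psi|\psi'\ra=\frac{3c}{4\pi}\sum_h\int_0^1dz\int d^2\kappa\,\psi^*\psi',
\qquad c=\frac{N_f}{12\pi}.
\label{norm}
\eeq
The transverse and longitudinal matrix elements of the pair current \cite{LB}
are $\sqrt\tau J_i$ and $\sqrt\tau J_L$, with
\beq
J_i=\frac{v_i(\kappa)}{\tau},\qquad
v_i(\kappa)=(1-2z)\kappa_i+ih\,\epsilon_{ij}\kappa_j,\qquad J_L=2 .
\eeq
The phase space $N_f\,dz\,d^2\kappa/(16\pi^3\tau)$, the colour factor $1/2$ and
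the bare coupling $g_0^2$ combine into the measure (\ref{norm}) times
$\lambda^2=g_0^2/2\pi$. The operator of the invariant mass squared then acts as
\beq
\cM\chi=\Big(\delta\, a_i-\lambda\la J_i|\psi\ra,\ \
m^2\psi-\lambda J_ia_i+\lambda^2J_L\la J_L|\psi\ra\Big).
\label{mass}
\eeq
The last term is the instantaneous annihilation and $\delta$ is the mass
counterterm. We regularize by setting $J_i=J_L=0$ at $m>M_0$.

Integration over $z$ and the direction of $\kappa$ gives, at $s<M_0^2$,
\beq
\la J_i|\delta(m^2-s)|J_j\ra=cs\,\delta_{ij},\quad
\la J_L|\delta(m^2-s)|J_L\ra=c,\quad
\la J_i|\delta(m^2-s)|J_L\ra=0 .
\label{spec}
\eeq
The gluon stays massless if $\delta=\lambda^2cM_0^2$. With this choice $\cM$ is
self-adjoint and non-negative. The transverse and longitudinal modes acquire the
same vacuum polarization, as Lorentz invariance requires. It is described by
\beq
\eta(q)=q^2\Big[\frac1{\lambda^2}+c\int_0^{M_0^2}\frac{ds}{s+q^2}\Big]
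\ \to\ cq^2\ln\frac{\Lambda^2}{q^2}=\frac{q^2}{2\alpha_s(q)},
\label{eta}
\eeq
where $1/\lambda^2=c\ln(\Lambda^2/M_0^2)$. The limit $M_0\to\infty$ is taken, as
always, order by order in the renormalized coupling. Since (\ref{eta}) is the
complete one-loop polarization, $\Lambda^2=e^{5/3}\Lambda^2_{\overline{\rm MS}}$.
The prescription of \cite{BLM} is
\beq
c\to-\beta,\qquad \beta=\frac{11N_c-2N_f}{24\pi},
\label{blm}
\eeq
after which $\eta$ is the function used in the bootstrap approach.

Let $\rho^a(q)$ be the Fourier transform of the colour charge density of the
projectile. It emits a gluon with the vertex $2g_0\rho^aq_i$, and a pair by
instantaneous exchange. The energy denominator is proportional to $\cM+q^2$, so
the cloud of the projectile satisfies
\beq
(\cM+q^2)\chi^a=-2\sqrt{2\pi}\,\rho^a(q)\,(\lambda q_i,\ \lambda^2J_L).
\eeq
To solve this equation we introduce the state
\beq
u(q)=\Big(\frac{q_i}{\lambda},\ w_q\Big),\qquad
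w_q(\kappa)=\frac{q_iJ_i+q^2J_L}{m^2+q^2}
=1+\frac{k_1\cdot k_2-ih\,k_1\times k_2}{\bz k_1^2+zk_2^2},
\label{u}
\eeq
where $k_1+k_2=q$. Here $w_q$ is the pair wave function which appears in Eqs.~(24)
and (25) of \cite{kw2}. Inserting (\ref{u}) into (\ref{mass}) and using
(\ref{spec}) we get
\beq
(\cM+q^2)u(q)=\eta(q)\,(\lambda q_i,\ \lambda^2J_L),\qquad
\|u(q)\|^2=\eta(q).
\label{unorm}
\eeq
So to all orders in $\alpha_sN_f$ the cloud is
$-2\sqrt{2\pi}\,\rho^a(q)\,u(q)/\eta(q)$.

\section{Inclusive cross-sections}

The nucleus multiplies a quark at the transverse point $x$ by the Wilson line
$V(x)$ and an antiquark by $V^\dagger(x)$. We denote their Fourier transforms by
$V(l)$ and $\bar V(l)$ and represent an octet index by the matrix $\sqrt2\,t^a$.
When the quark and antiquark receive momenta $l_1$ and $l_2$, their state changes
by the unitary operator
\beq
T(a_i,\psi(\kappa))=(a_i,\psi(\kappa-\Delta)),\qquad \Delta=\bz l_1-zl_2 .
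\eeq
The colour matrix becomes $W^a=\sqrt2\,V(l_1)t^a\bar V(l_2)$. The same matrix
serves for the gluon and for the charges of the projectile, since both rotate
as $V(x)t^aV^\dagger(x)$.

The radiated state is the scattered cloud minus the cloud of the rotated charges
(see e.g. \cite{KWied}). At total transverse momentum $p$ it is
\beq
{\cal A}(p)=-2\sqrt{2\pi}\int\frac{d^2l_1d^2l_2}{(2\pi)^4}\,W^a\rho^a(q)\,\chi,
\qquad
\chi=\frac{Tu(q)}{\eta(q)}-\frac{u(p)}{\eta(p)} .
\label{amp}
\eeq
Here and in the following
\beq
l=l_1+l_2,\qquad q=p-l .
\eeq
The components of $\chi$ are
\beq
a_i=\frac{d_i}{\lambda},\quad d_i=\frac{q_i}{\eta(q)}-\frac{p_i}{\eta(p)},\qquad
\psi=\frac{w_q(\kappa-\Delta)}{\eta(q)}-\frac{w_p(\kappa)}{\eta(p)} .
\label{comp}
\eeq

As in \cite{HK,braun}, a jet is the whole emitted system. We fix its transverse
momentum $p$ and its longitudinal momentum, labelled by the rapidity $y$, and
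require its mass to be smaller than $M$. In \cite{HK} $M$ is called
$\Lambda_{coll}$. After the collision the state evolves with $\cM$, so all
interactions in the final state are accounted for by the spectral projector of
$\cM$:
\beq
I_M\equiv\frac{(2\pi)^3d\sigma}{dy\,d^2p\,d^2b}
=\frac12\,\overline{\big\|\theta(M^2-\cM){\cal A}(p)\big\|^2}.
\label{def}
\eeq
The bar denotes averaging over the projectile and the nucleus.

The projectile enters through
$\overline{\rho^a(-q)\rho^{a'}(q)}=\delta^{aa'}G(q)/(N_c^2-1)$. If primes refer to
the conjugate amplitude, the Fierz identity gives at large $N_c$
\beq
\sum_a\tr W'^{a\dagger}W^a=
\tr\big[V(l_1')^\dagger V(l_1)\big]\,\tr\big[\bar V(l_2)\bar V(l_2')^\dagger\big].
\eeq
To the same accuracy singlet pairs can be dropped and the average of the product
factorizes. For a nucleus which is uniform on the scale of the projectile each
trace gives $N_c(2\pi)^2\delta^2(l_j-l_j')S(l_j)$. Here $S$ is the Fourier
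transform of the dipole $S$-matrix at impact parameter $b$, assumed independent of
the orientation of the dipole. We pass to the notation of \cite{braun} by
\beq
S(l)=(2\pi)^2\delta^2(l)-\Phi(l),\qquad P(q)=-\frac{2\pi G(q)}{N_c\eta^2(q)} .
\label{not}
\eeq
$\Phi$ is the dipole amplitude on the nucleus and $P$ is the pomeron attached to
the projectile, normalized to reproduce the prefactor of \cite{braun}. We obtain
\beq
I_M=-2N_c\int\frac{d^2l_1d^2l_2}{(2\pi)^4}\,\eta^2(q)P(q)\,S(l_1)S(l_2)\,
\Xi_M(p;l_1,l_2),
\label{main}
\eeq
\beq
\Xi_M=\|\theta(M^2-\cM)\chi\|^2 .
\eeq
The kernel is symmetric in $l_1,l_2$, as follows from the change
$(z,\kappa,h)\to(\bz,-\kappa,-h)$. So the part of (\ref{main}) linear in $\Phi$,
which is emission from the pomeron, involves only $\Xi_M(p;l,0)$. The quadratic
part is emission from the triple pomeron vertex.

No property of the distribution of charges or of Wilson lines beyond those just
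stated has been used. Leading logarithms of the energy are therefore included in
the standard way \cite{KT}, by counting faster partons among the charges and slower
ones in the field of the nucleus. For total rapidity $Y$ this means $P=P(Y-y,q)$
and $\Phi=\Phi(y,l,b)$. The corresponding equations with all quark loops are known
\cite{bal,kw1,kw2,AK}. We suppress these arguments.

\section{Jet production with a given mass: generalities}

To find $\Xi_M$ we calculate the resolvent of $\cM$. Define
\beq
F_i(Q^2)=\frac{a_i}{\lambda}+\la J_i|\frac1{m^2+Q^2}|\psi\ra,\qquad
F_L(Q^2)=\la J_L|\frac1{m^2+Q^2}|\psi\ra .
\label{F}
\eeq
For the state (\ref{comp}) these functions are real at $Q^2>0$, because changing
the sign of $h$ conjugates both $J_i$ and $\psi$. Let $(\cM+Q^2)(a',\psi')=(a,\psi)$.
The second component of this equation gives
\beq
\psi'=\frac{\psi+\lambda J_ia'_i-\lambda^2J_L\la J_L|\psi'\ra}{m^2+Q^2}.
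\eeq
We project this on $J_L$ and also insert it into the first component. By
(\ref{spec}) and (\ref{eta}),
\beq
\la J_L|\psi'\ra=\frac{Q^2F_L}{\lambda^2\eta(Q)},\qquad
a_i'=\frac{F_i}{\lambda\eta(Q)} .
\eeq
Hence the expectation value of $(\cM+Q^2)^{-1}$ in the state $\chi$ is
\beq
\la\psi|\frac1{m^2+Q^2}|\psi\ra+\frac{F_iF_i-Q^2F_L^2}{\eta(Q)} .
\label{res}
\eeq
The integral of $1/(s+Q^2)$ round the circle $|Q^2|=M^2$ is
$2\pi i\,\theta(M^2-s)$. So
\beq
\Xi_M=\la\psi|\theta(M^2-m^2)|\psi\ra+
\oint\limits_{|Q^2|=M^2}\frac{dQ^2}{2\pi i}\,
\frac{F_i(Q^2)F_i(Q^2)-Q^2F_L^2(Q^2)}{\eta(Q)} .
\label{kernel}
\eeq
The circle begins and ends on the cut along the negative axis. The first term is
the production of a pair which does not interact afterwards. The second contains
the gluon, the virtual corrections and the interaction in the final state.

The functions (\ref{F}) are calculated in the Appendix. For $A=i,L$
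\beq
F_A=\frac{\Gamma_A}{\eta(q)}-\frac{\Gamma^0_A}{\eta(p)},
\label{FG}
\eeq
where $\Gamma_A$ and $\Gamma_A^0$ are the expressions (\ref{F}) for the states
$Tu(q)$ and $u(p)$. With $\bx=1-x$ and $\cD=x\bx\Delta^2+\tau(\bx Q^2+xq^2)$,
\begin{align}
\Gamma_i={}&\frac{3c}2\int_0^1dz\int_0^1dx\,\Big\{(1-2\tau)\,q_i
\Big(\ln\frac{\tau\Lambda^2}{\cD}-1\Big)\nonumber\\
&\qquad-\frac{x\bx}{\cD}\big[\Delta^2q_i-4\tau(\Delta\cdot q)\Delta_i\big]
+\frac{2\tau(1-2z)\,x\,q^2\Delta_i}{\cD}\Big\},\label{GT}\\
\Gamma_L={}&3c\int_0^1dz\int_0^1dx\,
\frac{\tau\,[2\tau q^2-\bx(1-2z)\Delta\cdot q]}{\cD},\label{GL}\\
\Gamma^0_i={}&p_i\,\frac{\eta(p)-\eta(Q)}{p^2-Q^2},\qquad
\Gamma^0_L=\frac{cp^2}{p^2-Q^2}\ln\frac{p^2}{Q^2}.\label{G0}
\end{align}
The cutoff and the bare coupling have disappeared.

As an illustration keep only emission after the collision, $\chi=-u(p)/\eta(p)$.
The first term of (\ref{res}) is then $\Gamma_L^0/\eta^2(p)$, and the three terms
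combine to give
\beq
\Xi_M=\oint\limits_{|Q^2|=M^2}\frac{dQ^2}{2\pi i}\,
\frac{1/\eta(Q)-1/\eta(p)}{p^2-Q^2}.
\eeq
At leading order in the coupling this passes from $2\alpha_s(M)/p^2$ at $M\ll p$
to $2\alpha_s(p)/p^2$ at $M\gg p$. These are the couplings which \cite{HK} and
\cite{braun} respectively attach to the jet. We now study the two limits of the
complete kernel.

\section{A. Unrestricted jet mass}

\subsection{The kernel}

At $M\to\infty$ the projector drops out. In the Appendix we check that this
remains true when the cutoff is removed first. Using (\ref{unorm}) we have
\beq
\Xi_\infty=\frac1{\eta(p)}+\frac1{\eta(q)}-\frac{2B}{\eta(p)\eta(q)}
=\frac{H}{\eta(p)\eta(q)},
\label{xiinf}
\eeq
where $B=p_i\Gamma_i(p^2)+p^2\Gamma_L(p^2)$ is the scalar product of $u(p)$ and
$Tu(q)$, and
\beq
H=\eta(p)+\eta(q)-2B=\|u(p)-Tu(q)\|^2
=\frac{l^2}{\lambda^2}+\la w_p-Tw_q|w_p-Tw_q\ra .
\label{H}
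\eeq

The integral over $z$ can be done. Regard transverse vectors as complex numbers.
The final momenta are $k_1=k$ and $k_2=p-k$, and those before the collision are
$k_j'=k_j-l_j$. By (\ref{u}), $w_p-1$ is $k_1^*k_2/(\bz|k_1|^2+z|k_2|^2)$ or its
conjugate, and $Tw_q-1$ is the same function of $k_1',k_2'$. For positive numbers
$A,C,A',C'$
\beq
\int_0^1\frac{dz}{(\bz A+zC)(\bz A'+zC')}=\frac{\ln(AC'/A'C)}{AC'-A'C}.
\eeq
It follows that the result depends on a single cross-ratio:
\beq
\int_0^1dz\,|w_p-Tw_q|^2=2f(\zeta),\qquad
\zeta=\frac{k_1k_2'}{k_1'k_2}=\frac{k\,(k-p+l_2)}{(k-l_1)(k-p)},
\label{zeta}
\eeq
\beq
f(e^{\sigma+i\varphi})=1-\frac{\sigma\cos\varphi}{\sinh\sigma}.
\eeq

We subtract from $H$ its value at $p=l_1=l$, $l_2=q=0$. Since $u(0)=0$, this value
is $\|u(l)\|^2=\eta(l)$, and the corresponding cross-ratio is $k/(k-l)$. The terms
$l^2/\lambda^2$ cancel. At large $k$ both integrands equal
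$|l_iv_i(k)|^2/|k|^4+O(|k|^{-3})$, uniformly in $z$. So the difference converges
absolutely and the cutoff can be removed. We find
\beq
H=\eta(l_1+l_2)+R,\qquad
R=\frac{3c}{\pi}\int d^2k\,\Big[f(\zeta)-f\Big(\frac{k}{k-l}\Big)\Big].
\label{R}
\eeq
The function $R$ does not depend on $\Lambda$.

\subsection{Production from the pomeron}

At $l_2=0$ we have $\zeta=k/(k-l)$ for every $p$, so that $R=0$ and
\beq
\Xi_\infty(p;l,0)=\frac{\eta(l)}{\eta(p)\eta(q)} .
\label{tri}
\eeq
This is the bootstrap kernel, in agreement with \cite{kw2}. If we use it with
$l=l_1+l_2$ in the whole of (\ref{main}), we get
\beq
I^{B}=\frac{2N_c}{\eta(p)}\int\frac{d^2l_1d^2l_2}{(2\pi)^4}\,\eta(q)P(q)\,\eta(l)
\Big[2\Phi(l_1)(2\pi)^2\delta^2(l_2)-\Phi(l_1)\Phi(l_2)\Big],
\label{IB}
\eeq
which is the final formula of \cite{braun}.

\subsection{Production from the vertex}

For general $l_1,l_2$ the remainder is not zero. For instance at $l_2=-l_1\ne0$ and
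$p\ne0$ it is the integral of a non-negative function which does not vanish
identically. To show that it survives in the cross-section we find $H$ at
$p\gg l_1,l_2$.

Both $\zeta$ and $l$ are unchanged by
\beq
(p,\,q;\ l_1,\,l_2)\ \to\ (l_1,\,-l_2;\ p,\,-q),
\label{cross}
\eeq
which merely interchanges the two poles of $\zeta$. So $H$ has this crossing
symmetry, and it is enough to study $p,q\to0$ at fixed $l_1$. In this limit
$\Delta\to l_1$ and $\cD\to x\bx l_1^2$. We use
\beq
\frac32\int_0^1dz\,(1-2\tau)=1,\qquad
\frac32\int_0^1dz\,(1-2\tau)\ln\tau=-\frac{13}6 .
\label{zint}
\eeq
The first two terms of (\ref{GT}) give
\beq
B=c\Big[p\cdot q\,\Big(\ln\frac{\Lambda^2}{l_1^2}-\frac83\Big)
+\frac{(p\cdot l_1)(q\cdot l_1)}{l_1^2}\Big].
\eeq
The corrections, including the last term of (\ref{GT}) and $p^2\Gamma_L$, are of
third order in $p,q$ up to a logarithm. Applying (\ref{cross}) we get at
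$p\gg l_1,l_2$
\beq
H=\eta(l_1)+\eta(l_2)+2c\Big[l_1\cdot l_2\Big(\ln\frac{\Lambda^2}{p^2}-\frac83\Big)
+\frac{(l_1\cdot p)(l_2\cdot p)}{p^2}\Big]+\dots,
\label{Hhigh}
\eeq
where the omitted terms are of third order in $l_1,l_2$ and fall as $\ln p/p$.

Let $S(l)$ fall rapidly and let $G(q)$ tend to a constant $G_\infty$ at large $q$,
as it does for a projectile made of point charges. The bracket in (\ref{Hhigh})
vanishes on averaging over directions, and $\int d^2l\,S(l)/(2\pi)^2=1$. So at
large $p$
\beq
I_\infty\simeq\frac{8\pi G_\infty}{\eta^2(p)}\int\frac{d^2l}{(2\pi)^2}\,\eta(l)S(l).
\label{Ihigh}
\eeq
This is linear in $\Phi$. The vertex does not contribute to the leading power,
just as with a fixed coupling.

The bootstrap formula behaves differently. Let $l_<$ and $l_>$ be the smaller and
the larger of $|l_1|,|l_2|$. The angular average of $\eta(l_1+l_2)$ is
$\eta(l_1)+\eta(l_2)-c\,l_<^2[2+\ln(l_>^2/l_<^2)]$, so that
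\beq
I^B-I_\infty\simeq-c\,\frac{4\pi G_\infty}{\eta^2(p)}
\int\frac{d^2l_1d^2l_2}{(2\pi)^4}\,S(l_1)S(l_2)\,
l_<^2\Big(2+\ln\frac{l_>^2}{l_<^2}\Big).
\label{diff}
\eeq
For positive $S$ this cannot vanish. For example, take
\beq
S(l)=\frac{4\pi}{Q_s^2}\,e^{-l^2/Q_s^2}.
\label{gauss}
\eeq
Then (\ref{Ihigh}) is proportional to $\ln(Q_s^2/\Lambda^2)+1-\gamma_E$, whereas in
$I^B$ this factor is replaced by $\ln(2Q_s^2/\Lambda^2)+1-\gamma_E$. The
difference is of the relative order $1/\ln(Q_s^2/\Lambda^2)$, which was
explicitly left undetermined in \cite{braun}.

\section{B. Collinear jets}

\subsection{The kernel}

As $M\to0$ the first term of (\ref{kernel}) and the term with $F_L$ vanish as
powers of $M$, and $F_i(Q^2)\to F_i(0)$ (see the Appendix). After the substitution
(\ref{blm}) the remaining integral is
\beq
\oint\limits_{|Q^2|=M^2}\frac{dQ^2}{2\pi i\,\eta(Q)}=
\frac1{\pi\beta}\arctan\frac{\pi}{\ln(M^2/\Lambda^2)}\equiv2\bar\alpha_s(M),
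\eeq
where $\bar\alpha_s=\alpha_s+O(\alpha_s^3)$. So up to powers of $M$
\beq
\Xi_{coll}=2\bar\alpha_s(M)\Big(\frac{\Gamma_i(0)}{\eta(q)}-\frac{p_i}{p^2}\Big)^2 .
\label{xi0}
\eeq
At $Q^2=0$ the integral over $x$ in (\ref{GT}) is elementary. With
$\xi=\Delta^2/(\tau q^2)$,
\begin{align}
\Gamma_i(0)={}&q_i\frac{\eta(q)}{q^2}+\frac{3c}2\int_0^1dz\,\Big\{
-(1-2\tau)\,q_i\ln(1+\xi)+2(1-2z)\Delta_i\frac{\ln(1+\xi)}{\xi}\nonumber\\
&\qquad+2\tau\Big(\frac{2(\Delta\cdot q)\Delta_i}{\Delta^2}-q_i\Big)
\Big(1-\frac{\ln(1+\xi)}{\xi}\Big)\Big\}.
\label{Gam0}
\end{align}

\subsection{Production from the pomeron}

At $l_2=0$ we have $\Delta=\bz l$ and $\xi=r\bz/z$, where $r=l^2/q^2$. Define
\beq
j_n=\int_0^1\frac{z^ndz}{z+r\bz},\qquad j_0=\frac{\ln r}{r-1},\qquad
j_n=\frac{rj_{n-1}-1/n}{r-1}.
\eeq
Integration by parts gives $\int_0^1dz\,z^n\ln(1+\xi)=rj_n/(n+1)$. In complex
notation the last term of (\ref{Gam0}), with its factor $3c/2$, becomes
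$c(-A_1q+A_2l+A_3q^*l/l^*)$, where
\beq
A_1=r\Big(\frac32j_0-\frac32j_1+j_2\Big),\qquad A_2=\frac32j_1-2j_2,\qquad
A_3=\frac12-j_2 .
\eeq
The fixed coupling amplitude is $1/q^*-1/p^*=l^*/(q^*p^*)$. Taking it out as a
factor, we find
\beq
\Xi_{coll}(p;l,0)=2\bar\alpha_s(M)\,\frac{l^2}{p^2q^2}\,
\frac{\alpha_s^2(q)}{|\alpha_s(Q_0)|^2},
\eeq
with a complex scale $Q_0$ given by
\beq
\ln\frac{Q_0^2}{q^2}=\Big(1+\frac\nu r\Big)\Big(A_1-A_2\nu-\frac{A_3}{r}\nu^2\Big).
\label{QHK}
\eeq
Here $\nu$ is the ratio of the complex numbers $l$ and $q$, so that $|\nu|^2=r$ and
$\nu+\nu^*=p^2/q^2-1-r$.

At fixed $l^2,q^2$ the real part of (\ref{QHK}) is a cubic polynomial in $p^2$, and
the imaginary part is ${\rm Im}\,\nu$ times a quadratic one. Their coefficients
coincide with those in Eq.~(3.32) of \cite{HK}, up to an immaterial complex
conjugation. That equation was obtained from the covariant triangle diagram, so
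this is an independent check of (\ref{mass}) and (\ref{GT}). For example, at $r=1$
we have $A_1=13/12$, $A_2=1/12$, $A_3=1/6$, and both expressions give the real
part $X/4+3X^2/8-X^3/12$ with $X=p^2/q^2$.

If we use this kernel with $l=l_1+l_2$ in the whole of (\ref{main}), we get
\beq
I^{HK}=\frac{N_c\bar\alpha_s(M)}{p^2}\int\frac{d^2l}{(2\pi)^2}\,
\frac{q^2P(q)\ l^2\Phi_G(l)}{\alpha_s(Q_0)\,\alpha_s(Q_0^*)},
\label{IHK}
\eeq
where $\Phi_G$ is the Fourier transform of the gluon dipole amplitude
$2\Phi-\Phi^2$. This is the conjecture of \cite{HK}, normalized to the fixed
coupling limit.

\subsection{Production from the vertex}

The complete kernel (\ref{xi0}) depends on $l_1$ and $l_2$ separately. To see that
the cross-sections differ it is enough to compare the coefficients of $G(q)$ at one
value of $|q|$. Indeed for a dipole projectile of size $r_0$ one has
$G\propto1-J_0(qr_0)$, and the cross-sections for all $r_0$ determine this
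coefficient by a Hankel transformation.

We take $q\to0$, which corresponds to collinear gluons in the projectile. At one
loop this limit is of the kind met in forward production \cite{CXY}. Now
$\xi\to\infty$, and (\ref{Gam0}) gives in complex notation
\beq
\Gamma(0)=c\Big(q\ln\frac{\Lambda^2}{Q_1^2}+q^*E\Big),
\eeq
\beq
\ln Q_1^2=\frac32\int_0^1dz\,(1-2\tau)\ln\frac{\Delta^2}{\tau},\qquad
E=3\int_0^1dz\,\tau\,\frac{\Delta}{\Delta^*}.
\eeq
The term $p_i/p^2$ in (\ref{xi0}) is negligible. Averaging over the direction
of $q$,
\beq
\eta^2(q)\,\Xi_{coll}=2\bar\alpha_s(M)\,c^2q^2\,L,\qquad
L=\ln^2\frac{Q_1^2}{\Lambda^2}+|E|^2 .
\label{L}
\eeq
So the coefficient of $G(q)$ is determined by the average $\bar L$ of $L$ with the
weight $S(l_1)S(p-l_1)\,d^2l_1$.

In the factorized formula $L$ is taken at $l_2=0$. Then $Q_1^2=p^2$, $|E|=1/2$ and
\beq
\bar L^{HK}=\ln^2\frac{p^2}{\Lambda^2}+\frac14 ,
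\label{LHK}
\eeq
as was found in \cite{DGLN}. In the true kernel, at $p\ll Q_s$, the momenta $l_1$
and $l_2$ are both of order $Q_s$ and nearly opposite. Then $\Delta\to l_1$ and,
by (\ref{zint}), $Q_1^2\to e^{13/6}l_1^2$ and $|E|\to1/2$. For the distribution
(\ref{gauss}), $l_1^2$ is distributed exponentially with the mean $Q_s^2/2$, and
\beq
\bar L\to\Big(\ln\frac{Q_s^2}{2\Lambda^2}+\frac{13}6-\gamma_E\Big)^2
+\frac{\pi^2}6+\frac14 .
\label{Ltrue}
\eeq
Thus the factor $1/\alpha_s^2(p)$ of the conjecture is replaced by
$1/\alpha_s^2(Q_s)$, up to a constant in the scale. The two differ already at
first order in $\alpha_sN_f$, by a term proportional to $\ln(Q_s^2/p^2)$. It comes
from pairs with sizes between $1/Q_s$ and $1/p$. The nucleus resolves them, while
the factorized formula treats them as a single gluon.

\section{Jet production: the final form}

Inserting (\ref{not}) into (\ref{main}), we can present the cross-section for any
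$M$ as the sum $I_M=I_M^{fact}+I_M^{rem}$, where
\beq
I_M^{fact}=2N_c\int\frac{d^2l}{(2\pi)^2}\,\eta^2(q)P(q)\,\Phi_G(l)\,\Xi_M(p;l,0),
\label{fact}
\eeq
\beq
I_M^{rem}=-2N_c\int\frac{d^2l_1d^2l_2}{(2\pi)^4}\,\eta^2(q)P(q)\,\Phi(l_1)\Phi(l_2)
\Big[\Xi_M(p;l_1,l_2)-\Xi_M(p;l,0)\Big].
\label{rem}
\eeq
We have used that $\chi=0$ at $l_1=l_2=0$. The kernel is given by (\ref{kernel}),
(\ref{comp}) and (\ref{FG})--(\ref{G0}).

The first part is $k_T$-factorized. It passes from (\ref{IHK}) at small $M$ to
(\ref{IB}) at large $M$. The second part is of relative order $\alpha_sN_f$ and
contributes only to the vertex. For unrestricted mass, after the substitution
(\ref{blm}), the complete result is
\beq
I_\infty=I^B+\frac{6N_c\beta}{\pi\,\eta(p)}\int\frac{d^2l_1d^2l_2}{(2\pi)^4}\,
\eta(q)P(q)\,\Phi(l_1)\Phi(l_2)\int d^2k\,
\Big[f(\zeta)-f\Big(\frac k{k-l}\Big)\Big].
\label{final}
\eeq

The remainder cannot be removed by another choice of scales. In any formula
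linear in $P$ and $\Phi_G$ the kernel is fixed by the scattering on one centre,
which leads back to (\ref{fact}). So (\ref{diff}) and (\ref{Ltrue}) show that
quark loops break $k_T$-factorization in terms of the gluon dipole. At large $N_c$
no new correlator is needed, since (\ref{main}) contains only the quark dipole.

\section{Discussion}

The formulas of \cite{braun} and \cite{HK} turn out to be two limits of the
factorized part of one cross-section. The division into (\ref{fact}) and
(\ref{rem}) is the analogue of Balitsky's division of the evolution kernel
\cite{bal}, in which the pair is replaced by a gluon at the position of one of its
members. If the running coupling correction is defined to be the first part only,
our calculation proves both formulas. As statements about the sum of quark loops
both need the term (\ref{rem}).

Expressed through $P$ and $\Phi$, the result needs no continuation of the coupling
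to small momenta. The product $\eta^2(q)\Xi_M$ is a polynomial in $\eta(q)$. The
only other couplings in its denominators are $\eta(p)$ and $\eta(Q)$ on the
circle, so it suffices that $p$ and $M$ exceed $\Lambda$.

The limit of large $N_c$ was used only in averaging over colour. At finite $N_c$
one keeps different momenta $l_j$ and $l_j'$ in the amplitude and in its conjugate.
Singlet pairs do not annihilate into a gluon. So the first term of (\ref{kernel})
is multiplied by $\tr W'^\dagger W$ and the second by
$\tr W'^\dagger W-\tr W'^\dagger\,\tr W/N_c$.

We stress what has not been done. Gluon loops have not been calculated, and the
substitution (\ref{blm}) need not reproduce them in the remainder. In the
evolution equation, logarithms due to pairs resolved by the target have been
identified as DGLAP logarithms \cite{KLSZ}, and the one in (\ref{Ltrue}) has the
same origin. Also, $\Xi_M$ is a squared norm for quark loops, but nothing
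guarantees its positivity after the sign of $c$ is changed (compare \cite{ABLS}).
Finally, the size of (\ref{rem}) for realistic solutions of the evolution equation
remains to be found numerically.

\section{Appendix. Calculation of the integrals}

{\it The cutoff.} It restricts $\kappa$ to a disc of radius $\sqrt\tau M_0$, whose
centre is displaced by a bounded vector in terms containing $T$ or after a shift of
the variable. Our integrands fall at least as $1/\kappa^2$. A displacement
therefore changes the integral at fixed $z$ by $O(1/(\sqrt\tau M_0))$, which is
integrable in $z$. The values of $z$ for which the radius is not large contribute
$O(M_0^{-2})$ up to logarithms. So displacements may be ignored as $M_0\to\infty$.

{\it The functions $\Gamma_A$.} With $\kappa'=\kappa-\Delta$,
\beq
\Gamma_i=\frac{q_i}{\lambda^2}+\frac{3c}{4\pi}\sum_h\int dz\,d^2\kappa\,
\frac{v_i^*(\kappa)\,[q_jv_j(\kappa')+2\tau q^2]}
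{(\kappa^2+\tau Q^2)(\kappa'^2+\tau q^2)} .
\eeq
For $\Gamma_L$ one drops the first term and replaces $v_i^*$ by $2\tau$. The
helicity averages are
\beq
\frac12\sum_hv_i^*(\kappa)v_j(\kappa')=(1-4\tau)\kappa_i\kappa_j'
+\delta_{ij}\,\kappa\cdot\kappa'-\kappa_j\kappa_i',\qquad
\frac12\sum_hv_i(\kappa)=(1-2z)\kappa_i .
\eeq
We join the denominators with the Feynman parameter $x$ and put $\kappa=K+x\Delta$,
$\kappa'=K-\bx\Delta$. The denominator becomes $(K^2+\cD)^2$. After integration
over the direction of $K$ the first average becomes
\beq
(1-2\tau)K^2\delta_{ij}-x\bx\,(\Delta^2\delta_{ij}-4\tau\Delta_i\Delta_j).
\eeq
The remaining integrals are
\beq
\int\frac{d^2K\,K^2}{(K^2+\cD)^2}=\pi\Big(\ln\frac{\tau M_0^2}{\cD}-1\Big),\qquad
\int\frac{d^2K}{(K^2+\cD)^2}=\frac\pi\cD .
\eeq
By (\ref{zint}) the coefficient of $\ln M_0^2$ is $cq_i$. So adding
$q_i/\lambda^2$ replaces $M_0$ by $\Lambda$, and we get (\ref{GT}) and (\ref{GL}).
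Setting $\Delta=0$ and $q=p$ gives (\ref{G0}).

{\it Large $M$.} At large $|Q^2|$ we have $\cD/(\tau Q^2)\to\bx$, and
(\ref{GT})--(\ref{G0}) give
\beq
F_i=d_i\,\frac{\eta(Q)}{Q^2}+O\Big(\frac{\ln Q^2}{Q^2}\Big),\qquad
F_L=O\Big(\frac{\ln Q^2}{Q^2}\Big).
\eeq
Up to inverse powers of $M$ the contour integral in (\ref{kernel}) is then
\beq
d_id_i\oint\frac{dQ^2}{2\pi i}\,\frac{\eta(Q)}{Q^4}=c\,d_id_i\ln\frac{\Lambda^2}{M^2}.
\eeq
This is the gluon part $d_id_i/\lambda^2$ of the norm for the cutoff $M_0=M$. The
first term of (\ref{kernel}) is the pair part for the same cutoff. Hence
$\Xi_M\to\|\chi\|^2$.

{\it Small $M$.} From (\ref{u}), $|w_q|\le1+1/(2\sqrt\tau)$. Since
$d^2\kappa=\pi\tau\,dm^2$, the density $\la\psi|\delta(m^2-s)|\psi\ra$ is bounded,
and the first term of (\ref{kernel}) is $O(M^2)$. By the Schwarz inequality and
(\ref{spec}), the discontinuities of $F_i$ and $F_L$ are $O(\sqrt s)$ and $O(1)$.
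So on the circle $F_i(Q^2)-F_i(0)=O(M)$ and $F_L=O(\ln M)$, apart from integrable
logarithms at its ends. This brings us to (\ref{xi0}).

\end{document}
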